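\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Reachable states with $L^p$ controls]{On the states reachable with $L^p$ boundary controls for the heat equation in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the states of the heat equation in the unit ball $B\subset\R^d$ that can be reached with Dirichlet controls in $L^p(0,T;L^2(\partial B))$, for every $d\ge1$ and every $1<p<\infty$. For $4/3<p<4$, the criterion is that the state extends holomorphically to $\{|\re z|+|\im z|<1\}$, and that a Dirichlet series built from its values on $iB$ belongs to $L^p$. This range is optimal when $d\ge2$. A second explicit criterion covers all $1<p<\infty$, and also one-dimensional equations with measurable coefficients. Both follow from a new interpolation theorem for Laplace transforms of $L^p$ functions, with a constant independent of the nodes. For controls in $L^p((0,T)\times\partial B)$, with $d\ge2$ and $p\ne2$, we show that no bounded linear control law exists.
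\end{abstract}

\maketitle

\section{Introduction}

The heat equation can be steered to rest in any time. This was shown by the moment method in dimension one \cite{FR}, and by Carleman estimates in any dimension \cite{FI,LR}. It is harder to tell which other states can be produced exactly. Let $B$ be the unit ball of $\R^d$, let $S=\partial B$, and consider the system
\begin{align}
\psi_t-\Delta\psi&=0, && x\in B,\ t\in(0,T),\label{P1}\\
\psi(\omega,t)&=h(\omega,t), && \omega\in S,\ t\in(0,T),\label{P2}\\
\psi(x,0)&=0, && x\in B.\label{P3}
\end{align}
We denote by $\mathcal R_p$ the set of the states $\psi(\cdot,T)$ obtained with $h\in L^p(0,T;L^2(S))$, and we put
\[
\E:=\{z\in\C^d;\ |\re z|+|\im z|<1\}.
\]

For $d=1$, the set $\E$ is a square. Martin, Rosier and Rouchon \cite[Theorem 1.1]{MRR} stated that functions holomorphic on a centered disk of radius $R>e^{1/(2e)}$ belong to $\mathcal R_2$, and that elements of $\mathcal R_2$ are holomorphic on $\E$. They asked for an extension to higher dimensions. Dard\'e and Ervedoza \cite{DE} replaced the disk by any neighborhood of $\overline\E$. After \cite{HKT,Or,KNT}, Hartmann and Orsoni \cite{HO} identified $\mathcal R_2$ with the Bergman space of the square, and Glass \cite{Gl} obtained the cost of reaching its elements in small time.

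For $d\ge2$, Strohmaier and Waters \cite{SW} proved that holomorphy on $\E$ is necessary and that holomorphy near $\overline\E$ is sufficient; see \cite{ETS} for equations with lower order terms. Our aim is a necessary and sufficient condition, the main case being $d\ge2$ and $p\ne2$.

\medskip
\emph{Notations.} Let $(Y_m)_{m\ge1}$ be an orthonormal basis of $L^2(S)$ made of real homogeneous harmonic polynomials, and let $\ell=\ell(m)$ be the degree of $Y_m$. (For $d=1$ there are two of them.) Let $\sqrt{\lambda_{\ell,k}}$ be the $k$-th positive zero of the Bessel function $J_{\ell+d/2-1}$. The normalized Dirichlet eigenfunctions of $B$ are the entire functions
\[
e_{m,k}(x)=\gamma_{m,k}Y_m(x)\,G_\ell(\lambda_{\ell,k}\,x\cdot x),\qquad G_\ell(w):=\prod_{k\ge1}\Big(1-\frac w{\lambda_{\ell,k}}\Big).
\]
We have $-\partial_\nu e_{m,k}=b_{m,k}Y_m$ on $S$, with $b_{m,k}\ne0$. Let $L^1_\delta:=L^1(B,(1-|x|)dx)$, and let $H(\E)$ be the space of holomorphic functions on $\E$. If $\psi_1\in H(\E)$ and $\psi_1(i\,\cdot)\in L^1_\delta$, we set
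\begin{equation}\label{W}
W\psi_1(\omega,s):=\sum_{m,k}e^{-\lambda_{\ell,k}s}\,e_{m,k}(-i\omega)\int_B\psi_1(iy)\,e_{m,k}(y)\,dy,\qquad\omega\in S,\ s>0.
\end{equation}

Next, for a finite set $\Lambda\subset(0,\infty)$ and $|\alpha|<1/4$, define for real $\tau\neq0$ and $\re z>0$
\begin{gather*}
L(\tau):=\frac1{|\tau|}+\sum_{\lambda\in\Lambda}\frac{4\lambda\tau^2}{(\lambda^2+\tau^2)^2},\qquad
O(z):=\exp\Big(\frac{2\alpha z}\pi\int_0^\infty\frac{\log L(t)}{z^2+t^2}\,dt\Big),\\
F(z):=O(z)\prod_{\lambda\in\Lambda}\frac{\lambda-z}{\lambda+z}.
\end{gather*}
Given numbers $(c_\lambda)_{\lambda\in\Lambda}$, let $\I^\alpha_\Lambda[c]\in L^2(0,\infty)$ be the function whose Laplace transform is the Lagrange interpolant
\begin{equation}\label{Lag}
\sum_{\lambda\in\Lambda}c_\lambda\,\frac{F(z)}{F'(\lambda)(z-\lambda)}.
\end{equation}
For $\psi_1\in L^1_\delta$, put $c_{m,k}:=b_{m,k}^{-1}\int_B\psi_1e_{m,k}\,dx$ and
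\begin{equation}\label{hN}
h^N(\omega,s):=\sum_{m\le N}\I^\alpha_{\{\lambda_{\ell,1},\dots,\lambda_{\ell,N}\}}\big[(c_{m,k})_{k\le N}\big](s)\,Y_m(\omega).
\end{equation}

Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge1$ and $T>0$.

\noindent 1. Let $4/3<p<4$. Then $\psi_1\in\mathcal R_p$ if and only if
\begin{equation}\label{crit1}
\psi_1\in H(\E),\qquad\psi_1(i\,\cdot)\in L^1_\delta,\qquad W\psi_1\in L^p(0,T;L^2(S)).
\end{equation}
If $d\ge2$ and $p\in(1,4/3]\cup[4,\infty)$, then \eqref{crit1} is sufficient but not necessary.

\noindent 2. Let $1<p<\infty$ and $\alpha=\frac14-\frac1{2p}$. Then $\psi_1\in\mathcal R_p$ if and only if $\psi_1\in L^1_\delta$ and
\begin{equation}\label{crit2}
\sup_N\|h^N\|_{L^p(0,\infty;L^2(S))}<\infty.
\end{equation}
\end{theorem}

In the disk, for instance, write $\psi_1(iy)=\sum_{n,k}a_{n,k}J_{|n|}(j_{n,k}r)e^{in\theta}$, where $(r,\theta)$ are the polar coordinates of $y$ and the $j_{n,k}$ are the positive zeros of $J_{|n|}$. With $I_{|n|}$ the modified Bessel function, the last condition in \eqref{crit1} reads
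\[
\int_0^T\Big(\sum_{n\in\mathbb Z}\Big|\sum_{k\ge1}a_{n,k}I_{|n|}(j_{n,k})e^{-j_{n,k}^2s}\Big|^2\Big)^{p/2}ds<\infty.
\]

The proof does not use flatness. The passage from $B$ to $iB$ is the Wick rotation of \cite{SW}. We apply it to the Dirichlet semigroup, and it then produces the control of least energy in infinite time. The difficulty is to estimate this control in $L^p$, uniformly in the spherical harmonic. We do so by proving that the interpolation \eqref{Lag} is bounded on $L^p$ with a constant that does not depend on $\Lambda$ at all (Theorem \ref{interp}).

For $\alpha=0$, this interpolation is the orthogonal projection onto a M\"untz space, that is, a partial sum of a M\"untz--Legendre series \cite{BEZ}. The range $4/3<p<4$ is familiar from Legendre and Laguerre series \cite{Po,AW}, and from C\'ordoba's mixed norm estimate for the disk multiplier \cite{Co}. We have not found the result for arbitrary exponents in the literature. The interpolation approach to controllability in \cite{JPP} concerns inputs whose Laplace transforms lie in a Hardy space, which is a different class when $p\ne2$.

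Section 2 contains the necessary conditions, together with the interpolation theorem. Section 3 contains the sufficient conditions and the case of measurable coefficients. In Section 4 we state two results on the optimality of Theorem \ref{main}, and some open questions. These two results are proved in the appendix.

\section{Necessary conditions for reachability}

From now on, controls are written in the backward time $s=T-t$. Let $X_p:=L^p(0,\infty;L^2(S))$. For $h=\sum_mh_m(s)Y_m\in X_p$, we write $\hat h_m(z):=\int_0^\infty e^{-zs}h_m(s)\,ds$ and
\[
\Phi h(x):=\int_0^\infty\!\!\int_SK(x,\omega,s)h(\omega,s)\,d\omega\,ds,
\]
where $K\ge0$ is the Poisson kernel of the heat equation in $B$. Thus $\mathcal R_p=\Phi(L^p(0,T;L^2(S)))$. For each Dirichlet eigenpair $(\lambda,e)$ we have $\int_BK(x,\omega,s)e(x)\,dx=-e^{-\lambda s}\partial_\nu e(\omega)$, and the first eigenfunction is comparable to $1-|x|$. Hence $\Phi:X_p\to L^1_\delta$ is bounded, and
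\begin{equation}\label{mom}
\Phi h=\psi_1\quad\Longleftrightarrow\quad\hat h_m(\lambda_{\ell,k})=c_{m,k}\ \text{ for all }m,k.
\end{equation}

We shall use two standard estimates:
\begin{equation}\label{std}
\lambda_{\ell,k}\asymp(\ell+k)^2,\qquad\sup_{z\in\C^d,\ |z|\le A}|e_{m,k}(z)|\le e^{C_A\sqrt{\lambda_{\ell,k}}}\quad(A\ge1).
\end{equation}
The first follows from $\lambda_{\ell,k}\ge\ell(\ell+d-2)$ and from the interlacing of Bessel zeros, which gives $\lambda_{0,k}\le\lambda_{\ell,k}\le\lambda_{0,k+\ell}$.

For the second, the radial factor of $e_{m,k}$ solves a Bessel equation. It vanishes at $1$, where its derivative has modulus $\sqrt{2\lambda_{\ell,k}}$ by Rellich's identity. Apply Gronwall's lemma along $[1,A]$ and along the circle of radius $A$, then the maximum principle and the bound $|Y_m(z)|\le C_A^{\ell+1}$.

It follows that \eqref{W} converges, and that
\begin{equation}\label{Wc}
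\|W\psi_1(\cdot,s)\|_{L^2(S)}\le C(s)\,\|\psi_1(i\,\cdot)\|_{L^1_\delta},
\end{equation}
with $C(s)$ locally bounded on $(0,\infty)$.

\subsection{Holomorphic extension}

\begin{proposition}\label{hol}
Let $1<p\le2$ and $h\in X_p$. Then $\Phi h\in H(\E)$ and $\|(\Phi h)(i\,\cdot)\|_{L^1_\delta}\le C\|h\|_{X_p}$.
\end{proposition}

\begin{proof}
The first assertion is due to \cite{SW}; we recall the reason. Extending the control by zero, we see that $\Phi h$ is the value at an interior time of a smooth solution in $B\times\R$. Multiply this solution by a cutoff equal to $1$ on $aB$, with $a<1$, and apply Duhamel's formula in $\R^d$. The source is supported in $\{|x|\ge a\}$, where $\re\,(z-x)\cdot(z-x)>0$ for $z\in a\E$. Hence $\Phi h\in H(a\E)$ for all $a<1$. By the closed graph theorem, $\Phi:X_p\to H(\E)$ is continuous.

By density and Fatou's lemma, it suffices to prove the estimate for finite combinations of the functions $e^{-\mu s}Y_m$, $\mu>0$. Separation of variables gives
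\begin{equation}\label{exp}
\Phi(e^{-\mu s}Y_m)(x)=Y_m(x)\,\frac{G_\ell(-\mu\,x\cdot x)}{G_\ell(-\mu)}.
\end{equation}
At $x=i\rho\omega$, $0<\rho<1$, this equals $u_\ell(\mu,\rho)Y_m(\omega)$, where
\[
u_\ell(z,\rho):=(i\rho)^\ell\prod_k\frac{\lambda_{\ell,k}-z\rho^2}{\lambda_{\ell,k}+z}.
\]
Each factor has modulus at most $1$ for $\re z\ge0$. If $z=i\tau$ and $\lambda_{\ell,k}\le|\tau|$, the modulus of the $k$-th factor is at most $e^{-(1-\rho)/4}$. By \eqref{std}, the number of such $k$ is at least $c\sqrt{|\tau|}-\ell-1$. Since $\rho^\ell\le e^{-(1-\rho)\ell}$, we obtain, uniformly in $\ell$,
\[
|u_\ell(i\tau,\rho)|\le Ce^{-c(1-\rho)\sqrt{|\tau|}}.
\]
Cauchy's formula gives $u_\ell(\mu,\rho)=\frac1{2\pi}\int_\R u_\ell(i\tau,\rho)(\mu-i\tau)^{-1}d\tau$. Therefore
\[
\|(\Phi h)(i\rho\,\cdot)\|_{L^2(S)}\le C\int_\R e^{-c(1-\rho)\sqrt{|\tau|}}\,\|\hat h(-i\tau)\|_{L^2(S)}\,d\tau.
\]
Integrating against $(1-\rho)\,d\rho$, we get the bound $C\int_\R\|\hat h(-i\tau)\|_{L^2(S)}(1+|\tau|)^{-1}d\tau$. The inequalities of H\"older and Hausdorff--Young complete the proof.
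\end{proof}

\subsection{An interpolation theorem}

\begin{theorem}\label{interp}
Assume either that $1<p<\infty$ and $\alpha=\frac14-\frac1{2p}$, or that $4/3<p<4$ and $\alpha=0$. There is a constant $C_p$, depending only on $p$, such that for any finite family of finite sets $\Lambda_m\subset(0,\infty)$ and any $h_m\in L^p(0,\infty)$,
\[
\Big\|\Big(\sum_m\big|\I^\alpha_{\Lambda_m}[\hat h_m|_{\Lambda_m}]\big|^2\Big)^{1/2}\Big\|_{L^p(0,\infty)}\le C_p\Big\|\Big(\sum_m|h_m|^2\Big)^{1/2}\Big\|_{L^p(0,\infty)}.
\]
\end{theorem}

We first work with one nonempty set $\Lambda$. Unless otherwise stated, constants do not depend on $\Lambda$. Let
\[
\varphi(\tau):=2\sum_{\lambda\in\Lambda}\arctan\frac\tau\lambda,\qquad\text{so that}\qquad\prod_{\lambda\in\Lambda}\frac{\lambda-i\tau}{\lambda+i\tau}=e^{-i\varphi(\tau)},\qquad L(\tau)=\frac1{|\tau|}+|\tau\varphi''(\tau)|.
\]
All the terms of $-\tau\varphi''=\sum4\lambda\tau^2(\lambda^2+\tau^2)^{-2}$ are positive. Estimating them one by one, we obtain for $\tau\ne0$
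\begin{gather}
|\varphi^{(n)}|\le C_n|\tau|^{2-n}|\varphi''|\quad(n\ge2),\qquad|(\tau\partial_\tau)^n\log L|\le C_n\quad(n\ge1),\label{ph1}\\
\big|\tau\partial_\tau\log|\tau\varphi''|\big|\le2,\qquad|\tau\partial_\tau\log L|\le2.\label{ph2}
\end{gather}
The boundary value $o(\tau):=O(i\tau)$ satisfies $o(-\tau)=\overline{o(\tau)}$ and, for $\tau>0$,
\[
\log o(\tau)=\alpha\log L(\tau)+\frac{2i\alpha}\pi\int_0^\infty\frac{\log L(\tau x)-\log L(\tau)}{x^2-1}\,dx.
\]
By \eqref{ph1},
\begin{equation}\label{o}
|o|=L^\alpha,\qquad|(\tau\partial_\tau)^n\log o|\le C_n\quad(n\ge1).
\end{equation}
With constants depending on $\Lambda$, we have $L\asymp1/|\tau|$, so that $|O(z)|\asymp|z|^{-\alpha}$. In particular \eqref{Lag} belongs to the Hardy space $H^2$ of the right half-plane, and $\I^\alpha_\Lambda$ is well defined.

Let $D=-i\partial_s$, and define
\begin{equation}\label{Pi}
\Pi:=e^{-i\varphi(D)}\,1_{(-\infty,0)}\,e^{i\varphi(D)},\qquad Q:=o(D)\,\Pi\,o(D)^{-1}.
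\end{equation}
Here $Q$ is understood as the form $\langle\Pi\,o(D)^{-1}h,o(D)^*g\rangle$ for $h,g\in C_0^\infty(\R)$.

The operator $I-\Pi$ is the orthogonal projection of $L^2(\R)$ onto the functions of $L^2(0,\infty)$ whose Laplace transform vanishes on $\Lambda$. So on $L^2(0,\infty)$, $\Pi$ is the orthogonal projection onto the span of the $e^{-\lambda s}$, $\lambda\in\Lambda$; that is, $\Pi h=\I^0_\Lambda[\hat h|_\Lambda]$. If $h\in C_0^\infty(0,\infty)$, then $\hat h/O\in H^2$, and hence
\begin{equation}\label{QI}
Qh=\I^\alpha_\Lambda[\hat h|_\Lambda].
\end{equation}

For $j\in\mathbb Z$, put
\[
L_j:=L(2^j),\qquad s_j:=\varphi'(2^j),\qquad E_j(s):=(1+|s-s_j|/L_j)^{-3}.
\]
We call $a$ a \emph{symbol at scale $2^j$} if $a(2^j\cdot)$ stays in a fixed bounded subset of $C_0^\infty(\R\setminus\{0\})$.

\begin{lemma}\label{osc}
If $a$ is a symbol at scale $2^j$, then
\[
\Big|\int_\R a(\tau)e^{i(s\tau-\varphi(\tau))}d\tau\Big|\le C\,(2^j/L_j)^{1/2}E_j(s).
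\]
\end{lemma}

\begin{proof}
Set $\tau=2^jt$ and $M:=4^j|\varphi''(2^j)|$, so that $1+M=2^jL_j$. Recall that $\varphi'$ is even. By \eqref{ph1}--\eqref{ph2}, on each of the two intervals containing the support, the derivatives of the phase in $t$ behave as follows: the first is $2^j(s-s_j)+O(M)$, the second is comparable to $M$ in modulus, and the higher ones are $O(M)$.

Van der Corput's lemma \cite[Ch.\ VIII]{St} and the trivial estimate give the bound $C2^j(1+M)^{-1/2}=C(2^j/L_j)^{1/2}$. If $|s-s_j|\ge C'L_j$ with $C'$ large, three integrations by parts give the bound $C2^j(2^j|s-s_j|)^{-3}$. This suffices, since $2^jL_j\ge1$.
\end{proof}

We use the following facts on Muckenhoupt weights \cite[Ch.\ V]{St}, \cite{Ku}. If $w\in A_2$, the Hardy--Littlewood maximal operator $\mathcal M$ and the truncated Hilbert transforms are uniformly bounded on $L^2(w)$. Moreover, for $\tilde\chi\in C_0^\infty(\R\setminus\{0\})$,
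\begin{equation}\label{LP}
\sum_j\|\tilde\chi(2^{-j}D)h\|_{L^2(w)}^2\le C\|h\|_{L^2(w)}^2.
\end{equation}
The constants depend on $w$ only through its $A_2$ constant.

\begin{lemma}\label{wt}
Let $r>1$, $\beta:=1/(2r)$ and $0\le\alpha\le\beta$, with $\max(\alpha,\beta-\alpha)<1/4$. Let $o$ be any function satisfying \eqref{o}, and let $w^r\in A_1$. Then $Q$ is bounded on $L^2(w)$. Its norm depends only on $r$, $\alpha$, the constants in \eqref{o} and the $A_1$ constant of $w^r$.
\end{lemma}

\begin{proof}
Pick an even $\chi\in C_0^\infty(\{1/2<|\tau|<2\})$ such that the functions $\chi_j:=\chi(2^{-j}\cdot)$ add up to $1$ on $\R\setminus\{0\}$. Then $Q=\sum_{j,n}Q_{jn}$ in the sense of forms, where $Q_{jn}:=(\chi_jo)(D)\,\Pi\,(\chi_n/o)(D)$. Note that $w\in A_1\subset A_2$. By \eqref{LP} for $w$ and $1/w$, with $\tilde\chi=1$ on the support of $\chi$, it suffices to show that for some $\varepsilon>0$
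\begin{equation}\label{goal}
\|Q_{jn}\|_{L^2(w)\to L^2(w)}\le C2^{-\varepsilon|j-n|}.
\end{equation}
For $a,b\in C_0^\infty(\R)$, the kernel of $a(D)\Pi b(D)$ is
\begin{equation}\label{ker}
k_{a,b}(s,s')=\lim_{\eta\to0^+}\frac1{4\pi^2}\iint\frac{a(\tau)b(\tau')}{\eta+i(\tau'-\tau)}\,e^{i\Psi}\,d\tau\,d\tau',
\end{equation}
where $\Psi:=s\tau-\varphi(\tau)-s'\tau'+\varphi(\tau')$. Since $\Pi$ is a contraction of $L^2(\R)$,
\begin{equation}\label{triv}
|k_{a,b}|\le\|a\|_{L^2}\|b\|_{L^2}.
\end{equation}

(i) Assume that $|j-n|\ge3$. The amplitude in \eqref{ker} is then $(L_j/L_n)^\alpha2^{-\max(j,n)}$ times a symbol at scale $2^j$ in $\tau$ and $2^n$ in $\tau'$. Applying Lemma \ref{osc} in each variable, we bound the kernel of $Q_{jn}$ by
\[
C\,(L_j/L_n)^\alpha\,2^{-|j-n|/2}\,(L_jL_n)^{-1/2}E_j(s)E_n(s').
\]
Let $w_j$ be the mean of $w$ on $U_j:=[s_j-L_j,s_j+L_j]$. By the $A_1$ condition, the mean of $w$ on the dilate $2^kU_j$ is at most $Cw_j$, and $w\ge c2^{-k}w_j$ a.e.\ there. Hence $\int E_j^2w\le CL_jw_j$ and $\int E_n^2w^{-1}\le CL_n/w_n$, so that
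\begin{equation}\label{off}
\|Q_{jn}\|\le C\,(L_j/L_n)^\alpha\,2^{-|j-n|/2}\,(w_j/w_n)^{1/2}.
\end{equation}

Let $k$ maximize $L_k$ among the integers between $j$ and $n$, endpoints included. Since $|s_l-s_{l+1}|\le CL_l$ for all $l$, the set $U_j\cup U_n$ lies in an interval $U$ of length at most $C|j-n|L_k$. H\"older's inequality and the $A_1$ condition for $w^r$ give
\[
w_j\le\Big(\frac1{|U_j|}\int_Uw^r\Big)^{1/r}\le C\Big(\frac{|j-n|L_k}{L_j}\Big)^{1/r}w_n.
\]
Finally, by \eqref{ph2},
\[
\Big(\frac{L_j}{L_n}\Big)^\alpha\Big(\frac{L_k}{L_j}\Big)^\beta=\Big(\frac{L_k}{L_n}\Big)^\alpha\Big(\frac{L_k}{L_j}\Big)^{\beta-\alpha}\le4^{\max(\alpha,\beta-\alpha)|j-n|}.
\]
As $\max(\alpha,\beta-\alpha)<1/4$, estimate \eqref{off} yields \eqref{goal}.

(ii) Assume that $|j-n|\le2$. Then $Q_{jn}=a(D)\Pi b(D)$, where $a:=L_j^{-\alpha}\chi_jo$ and $b:=L_j^\alpha\chi_n/o$ are symbols at scale $2^j$. We integrate by parts in \eqref{ker} with $\partial_\tau+\partial_{\tau'}$, which annihilates the denominator. This gives an identity of Christoffel--Darboux type:
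\begin{gather}
(s-s')k_{a,b}=\kappa_{a,b}+ik_{a',b}+ik_{a,b'},\label{CD}\\
\kappa_{a,b}(s,s'):=\frac1{4\pi^2i}\iint a(\tau)b(\tau')\,\frac{\varphi'(\tau)-\varphi'(\tau')}{\tau'-\tau}\,e^{i\Psi}\,d\tau\,d\tau'.\notag
\end{gather}
The amplitude of $\kappa_{a,b}$ is $2^{-j}L_j$ times a symbol at scale $2^j$ in both variables. To see this when $\tau\tau'>0$, write the divided difference as a mean of $-\varphi''$ and use \eqref{ph1}. When $\tau\tau'<0$, use $|\tau-\tau'|\ge c2^j$ and $\varphi'=s_j+O(L_j)$.

Expand this symbol in a double Fourier series, multiply by cutoffs at scale $2^j$, and apply Lemma \ref{osc}. The exponentials only translate $s$ and $s'$, and we obtain
\begin{equation}\label{sep}
\kappa_{a,b}(s,s')=\sum_l\gamma_lu_l(s)v_l(s'),\qquad\sum_l|\gamma_l|\le C,\qquad|u_l|\le1,\quad|v_l|\le1.
\end{equation}
In particular $|\kappa_{a,b}|\le C$. Now $2^ja'$ and $2^jb'$ are also symbols at scale $2^j$. Applying \eqref{CD} to the pairs $(a',b)$ and $(a,b')$, and using \eqref{triv}, we get
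\[
|s-s'|\,(|k_{a',b}|+|k_{a,b'}|)\le C2^{-j}.
\]
Together with $|k_{a,b}|\le C2^j$, this shows that
\[
k_{a,b}(s,s')=1_{|s-s'|>2^{-j}}\,\frac{\kappa_{a,b}(s,s')}{s-s'}+O\Big(\frac{2^j}{(1+2^j|s-s'|)^2}\Big).
\]
By \eqref{sep}, the first term is a summable combination of truncated Hilbert transforms, composed with multiplications by bounded functions. The second defines an operator dominated by $C\mathcal M$. Thus \eqref{goal} holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interp}]
By \eqref{QI} and density, it suffices to bound the operators $Q_m$ associated with the sets $\Lambda_m$, acting together on $L^p(\R;\ell^2)$. For $p=2$ they are orthogonal projections.

For $p>2$ we use the classical passage from weighted to vector-valued inequalities. Let $q:=p/(p-2)$, so that $\frac1{2q}=\frac12-\frac1p$. Under either hypothesis, Lemma \ref{wt} applies for some $r\in(1,q)$ close to $q$. Pick $r_1\in(r,q)$. Given $g\ge0$ with $\|g\|_{L^q}=1$, let $w:=(\mathcal M(g^{r_1}))^{1/r_1}$. Then $g\le w$ and $\|w\|_{L^q}\le C$. Moreover $w^r\in A_1$, with a constant independent of $g$, by the Coifman--Rochberg theorem \cite[Ch.\ V]{St}. Hence
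\[
\int\sum_m|Q_mh_m|^2g\le C\int\sum_m|h_m|^2w\le C\Big\|\Big(\sum_m|h_m|^2\Big)^{1/2}\Big\|_{L^p}^2.
\]
Taking the supremum over $g$ gives the result.

For $p<2$ we argue by duality. The adjoint $Q^*$ has the form \eqref{Pi} with $o$ replaced by $1/\bar o$. This function satisfies \eqref{o} with exponent $-\alpha$, which is the exponent associated with $p'>2$.
\end{proof}

\subsection{Application to the reachable states}

\begin{corollary}\label{nec}
Let $\psi_1\in\mathcal R_p$. If $1<p<\infty$, then \eqref{crit2} holds. If $4/3<p<4$, then \eqref{crit1} holds.
\end{corollary}

\begin{proof}
Write $\psi_1=\Phi h$ with $h\in X_p$ supported in $[0,T]$. By \eqref{mom} and Theorem \ref{interp}, we have $\|h^N\|_{X_p}\le C_p\|h\|_{X_p}$. This is \eqref{crit2}.

Now let $4/3<p<4$ and $q:=\min(p,2)$. Since $h\in X_q$, Proposition \ref{hol} gives the first two conditions in \eqref{crit1}. Define $h^N$ by \eqref{hN} with $\alpha=0$. This sequence is bounded in $X_p$ and in $X_q$, so a subsequence converges weakly in both spaces to some $h^\infty$. By \eqref{mom}, $\Phi h^\infty=\psi_1$.

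Each $h^N$ is a finite combination of the functions $g_{m,k}:=e^{-\lambda_{\ell,k}s}e_{m,k}(-i\omega)$. By \eqref{exp}, $\Phi g_{m,k}=e_{m,k}(-i\,\cdot)$, and then \eqref{W} gives $W\Phi g_{m,k}=g_{m,k}$. Thus $W\Phi h^N=h^N$. By \eqref{Wc} and Proposition \ref{hol}, the map $W\Phi$ is bounded from $X_q$ to $L^2(s_1,s_2;L^2(S))$ whenever $0<s_1<s_2<\infty$. Passing to the weak limit, we obtain $W\psi_1=h^\infty\in X_p$.
\end{proof}

For $p=2$, this proof shows that
\begin{equation}\label{HUM}
W\Phi\ \text{ is the orthogonal projection of }X_2\text{ onto the closed span of the }e^{-\lambda_{\ell,k}s}Y_m.
\end{equation}

\section{Sufficient conditions for reachability}

Let $e^{t\Delta}$ be the Dirichlet semigroup of $B$. We need null controllability in the following form: there is a bounded linear map $Z:L^1_\delta\to L^\infty(S\times(0,T))$ such that
\begin{equation}\label{NC}
\Phi Z\psi_0=e^{T\Delta}\psi_0.
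\end{equation}
To construct it, extend the bounded function $e^{T\Delta/2}\psi_0$ by zero to $3B$. By \cite{FI,LR}, it can be steered to $0$ in time $T/2$ by a distributed control supported in $3B\setminus2B$ and depending linearly on $\psi_0$. The solution is bounded on $\overline B$. Take the opposite of its trace on $S$, preceded by the null control during the time $T/2$.

\subsection{The interpolation criterion}

\begin{theorem}\label{suf1}
Let $1<p<\infty$. If $\psi_1\in L^1_\delta$ satisfies \eqref{crit2}, then $\psi_1\in\mathcal R_p$. The control can be chosen to depend linearly on $\psi_1$, with norm at most $C\sup_N\|h^N\|_{X_p}$.
\end{theorem}

\begin{proof}
Let $h$ be the weak limit of $(h^N)$ in $X_p$ along a fixed free ultrafilter. It depends linearly on $\psi_1$. By \eqref{Lag}, $\hat h^N_m(\lambda_{\ell,k})=c_{m,k}$ for $N\ge\max(m,k)$. Hence $\Phi h=\psi_1$ by \eqref{mom}. Using \eqref{NC}, we get
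\[
\psi_1=\Phi(1_{(0,T)}h)+e^{T\Delta}\Phi\big(h(T+\cdot)\big)=\Phi\Big(1_{(0,T)}h+Z\Phi\big(h(T+\cdot)\big)\Big).\qedhere
\]
\end{proof}

\subsection{The holomorphic criterion}

\begin{theorem}\label{suf2}
Let $1\le p\le\infty$. If $\psi_1$ satisfies \eqref{crit1}, then $\psi_1\in\mathcal R_p$.
\end{theorem}

\begin{proof}
Let $V(\cdot,s):=e^{s\Delta}[\psi_1(i\,\cdot)]$. By \eqref{std}, $V(\cdot,s)$ is entire for $s>0$. The initial datum is smooth in $B$, so interior regularity gives $V(\cdot,s)\to\psi_1(i\,\cdot)$ in $C^\infty(B)$ as $s\to0$.

The function $\psi(x,t):=V(-ix,T-t)$ is a smooth solution of \eqref{P1} on $\overline B\times[0,T)$, with boundary value $W\psi_1(\omega,T-t)$. This boundary value is integrable. By interior regularity again, $\psi(\cdot,t)$ converges in $C^\infty(B)$, as $t\to T$, to
\[
\psi^*:=e^{T\Delta}\psi(\cdot,0)+\Phi(1_{(0,T)}W\psi_1).
\]
By \eqref{NC}, $\psi^*\in\mathcal R_p$. For every multi-index $\gamma$,
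\[
\partial^\gamma\psi^*(0)=\lim_{s\to0}(-i)^{|\gamma|}\partial^\gamma V(0,s)=\partial^\gamma\psi_1(0).
\]
Both $\psi_1$ and $\psi^*$ are real analytic in $B$, the latter as a time slice of a solution of the heat equation. Hence $\psi^*=\psi_1$.
\end{proof}

Theorem \ref{main} follows from Corollary \ref{nec}, Theorems \ref{suf1} and \ref{suf2}, and Theorem \ref{range} below.

\subsection{One-sided control with measurable coefficients}

Theorem \ref{interp} makes no assumption on the spectrum, so it is not tied to the Laplacian. Let $a,\rho,q\in L^\infty(0,1)$ satisfy $a,\rho\ge c>0$ and $q\ge0$, and consider
\begin{equation}\label{var}
\rho\psi_t=(a\psi_x)_x-q\psi,\qquad\psi(0,t)=0,\qquad\psi(1,t)=h(t),\qquad\psi(x,0)=0.
\end{equation}
Let $(\lambda_k,e_k)$ be the Dirichlet eigenpairs, normalized in $L^2(\rho\,dx)$. The $\lambda_k\asymp k^2$ are simple and positive, and $b_k:=-(ae_k')(1)$ is nonzero and $O(k^2)$. We identify a state with its expansion in the $e_k$.

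\begin{corollary}
Let $p$ and $\alpha$ be as in Theorem \ref{interp}, and let $T>0$. The state $\sum_kb_kc_ke_k$ is reachable for \eqref{var} with $h\in L^p(0,T)$ if and only if
\[
\sup_N\big\|\I^\alpha_{\{\lambda_1,\dots,\lambda_N\}}[(c_k)_{k\le N}]\big\|_{L^p(0,\infty)}<\infty.
\]
\end{corollary}

\begin{proof}
Reachability means that $c_k=\int_0^Te^{-\lambda_ks}h(T-s)\,ds$ for all $k$. Necessity follows from Theorem \ref{interp}. Conversely, a weak limit of the interpolants solves the moment problem on $(0,\infty)$. Its part supported in $(T,\infty)$ contributes the free evolution, during the time $T/2$, of an element of $L^2(0,1)$. This contribution is reachable, because \eqref{var} is null controllable from $L^2(0,1)$ in any time with smooth controls \cite{MRR2}.
\end{proof}

\section{Further comments}

We have described $\mathcal R_p$ for all $d\ge1$ and $1<p<\infty$. The proof also shows that the supremum in \eqref{crit2} is comparable to $\inf\{\|h\|_{X_p};\ \Phi h=\psi_1\}$, with constants that do not depend on the dimension.

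One may wonder whether the factor $O$ is really needed, and whether $L^2(S)$ could be replaced by $L^p(S)$. The two results below, proved in the appendix, show that neither simplification is possible.

\begin{theorem}\label{range}
If $d\ge2$ and $p\in(1,4/3]\cup[4,\infty)$, there is $\psi_1\in\mathcal R_p$ such that $W\psi_1\notin L^p(0,T;L^2(S))$.
\end{theorem}

Let $\Sigma:=S\times(0,T)$. By a \emph{bounded linear control law} in $L^p(\Sigma)$ we mean a linear right inverse $\mathcal L$ of the map $\Phi:L^p(\Sigma)\to\Phi(L^p(\Sigma))$ such that $\mathcal L\Phi$ is bounded on $L^p(\Sigma)$.

\begin{theorem}\label{nolaw}
Let $1\le p\le\infty$. A bounded linear control law in $L^p(\Sigma)$ exists if and only if $p=2$, or $d=1$ and $1<p<\infty$.
\end{theorem}

The following questions are not settled here.
\begin{enumerate}
\item What are $\mathcal R_1$ and $\mathcal R_\infty$ when $d\ge2$? We have only the sufficient condition of Theorem \ref{suf2}.
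\item Is there a usable description of $\Phi(L^p(\Sigma))$ for $d\ge2$ and $p\ne2$, in spite of Theorem \ref{nolaw}?
\item On a general smooth domain, is the control of least energy optimal in $L^p(0,T;L^2)$, up to a constant, for $4/3<p<4$? Our proof needs separation of variables.
\end{enumerate}

\appendix
\section{Proofs of the optimality results}

\subsection{Proof of Theorem \ref{range}}

Assume the contrary. By Proposition \ref{hol}, \eqref{Wc} and the closed graph theorem, $W\Phi$ is bounded on $L^p(0,T;L^2(S))$. Let $\Pi_\ell$ be given by \eqref{Pi} with the phase $\varphi_\ell(\tau):=2\sum_{k\ge1}\arctan(\tau/\lambda_{\ell,k})$. It is the strong limit of the projections associated with the partial sums of this series. By \eqref{HUM}, we have, uniformly in $\ell$,
\begin{equation}\label{unif}
|\langle\Pi_\ell g_1,g_2\rangle|\le C\|g_1\|_{L^p}\|g_2\|_{L^{p'}},\qquad g_1,g_2\in C_0^\infty(0,T).
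\end{equation}

By \eqref{std}, $\sigma_n:=\sum_k\lambda_{\ell,k}^{-n}\asymp\ell^{1-2n}$ as $\ell\to\infty$. Put $\varepsilon:=(2\sigma_3)^{1/3}\asymp\ell^{-5/3}$. Since $|\arctan x-x+x^3/3|\le|x|^5/5$, we have
\[
\varphi_\ell(t/\varepsilon)=2\sigma_1t/\varepsilon-t^3/3+O(\ell^{-2/3}|t|^5).
\]
Given $f_1,f_2\in C_0^\infty(\R)$, the functions $g_n(s):=f_n((s-2\sigma_1)/\varepsilon)$ are supported in $(0,T)$ for large $\ell$. Letting $\ell\to\infty$ in \eqref{unif}, we find that
\[
\mathcal A:=e^{iD^3/3}\,1_{(-\infty,0)}\,e^{-iD^3/3}
\]
is bounded on $L^p(\R)$. Being self-adjoint, it is also bounded on $L^{p'}(\R)$. Its kernel is the Airy kernel
\[
\int_0^\infty\Ai(x+u)\Ai(y+u)\,du=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}.
\]
Pick $f\in C_0^\infty(\R)$ with $\int f\Ai=1$. Then $\mathcal Af(x)=-\Ai'(x)/x+O(|x|^{-5/4})$ as $x\to-\infty$. Since $\Ai'$ oscillates with amplitude $\pi^{-1/2}|x|^{1/4}$, the function $\mathcal Af$ is not in $L^q$ for any $q\le4/3$. This is a contradiction, as $\min(p,p')\le4/3$. \qed

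\subsection{Proof of Theorem \ref{nolaw}}

If $p=2$, or if $d=1$ and $1<p<\infty$, then $L^p(\Sigma)=L^p(0,T;L^2(S))$, and a law is given by Theorems \ref{interp} and \ref{suf1}.

Conversely, let $\mathcal L$ be a law. We show that the indicator function of a ball of $\R^d$ is then an $L^p$ Fourier multiplier. This is impossible for $p\in\{1,\infty\}$, since such multipliers are continuous. It is impossible for $d\ge2$ and $p\ne2$ by Fefferman's theorem \cite{Fe}. The scheme combines transplantation, as in \cite{KST}, with Rudin's averaging of projections \cite{Ru}.

\smallskip
\emph{Step 1: double layer potentials.} Let $\Gamma(z,s):=(4\pi s)^{-d/2}e^{-z\cdot z/(4s)}$. For $g\in L^1(\Sigma)$, the function
\[
\mathcal Dg(z):=\int_\Sigma\frac{1-z\cdot\omega}s\,\Gamma(z-\omega,s)\,g(\omega,s)\,d\omega\,ds
\]
is holomorphic on $\E$. The classical jump relation, extended from continuous densities to $L^1(\Sigma)$ by density, gives $\mathcal D=\Phi(I+\mathcal V)$, where
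\[
\mathcal Vg(\omega',s'):=\int_{s'}^T\!\!\int_S\frac{1-\omega'\cdot\omega}{s-s'}\,\Gamma(\omega'-\omega,s-s')\,g(\omega,s)\,d\omega\,ds.
\]
The integral of this kernel over $S$ is $O((s-s')^{-1/2})$. So the Volterra operator $I+\mathcal V$ is invertible on $L^p(\Sigma)$, and $\mathcal V$ has norm $O(\sqrt\varepsilon)$ on functions supported in $\{s<\varepsilon\}$.

Let $\mathcal N$ be the kernel of $\Phi$ in $L^p(\Sigma)$, and let $\mathcal Q:=(I+\mathcal V)^{-1}\mathcal L\Phi(I+\mathcal V)$. Then
\begin{equation}\label{QQ}
\mathcal D\mathcal Qg=\mathcal Dg,\qquad\|\mathcal Qg\|\le C\operatorname{dist}(g,\mathcal N)+C\|\mathcal Vg\|.
\end{equation}

\emph{Step 2: coordinates.} Put $\sigma:=1/(4s)$ and $\xi:=\sigma\omega=(\xi_1,\xi')$, so that $\Sigma$ becomes $\{|\xi|>1/(4T)\}$. For $R\ge1$, the measure $(R/\sigma)^{d+1}d\xi$ is a constant multiple of $d\omega\,ds$. Let $\|\cdot\|_{p,R}$ and $\langle\cdot,\cdot\rangle_R$ be the associated norm and bilinear pairing.

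Let $\mathbf e:=(1,0,\dots,0)$. For a Schwartz function $g$ on $\R^d$, put $g^R(\xi):=g(\xi-R\mathbf e)$. On $\Sigma$ we have $(\sigma/R)^{\pm1}\le C(1+|\xi-R\mathbf e|)$. Therefore, as $R\to\infty$,
\begin{equation}\label{lim}
\|g^R\|_{p,R}\to\|g\|_{L^p(\R^d)},\qquad\|\mathcal Vg^R\|_{p,R}\to0.
\end{equation}

Each $X\in\R^d\setminus\{0\}$ can be written in a unique way as $X=(2r^2\theta_1,2r\theta')$ with $r>0$ and $\theta\in S$. The pair $(r,\theta)$ is smooth in $X$, and $r-1$ has the sign of $|X|-2$. Set
\[
z=z(X):=(1-r)\mathbf e+ir\theta,\qquad\varrho:=\sigma-\xi_1\ge0,\qquad\eta:=(\sigma-R,\xi')=\xi-R\mathbf e+\varrho\,\mathbf e.
\]
Writing $v^2$ for $v\cdot v$, we have $(\mathbf e-z)^2=-iX_1$, whence
\begin{equation}\label{phase}
\sigma(\omega-z)^2+iRX_1=-iX\cdot\eta+2z_1\varrho,\qquad\re z_1=1-r.
\end{equation}

\emph{Step 3: frequencies outside the ball.} Let $\mu\in C_0^\infty(\{|X|>2\})$ and $g(\zeta):=\int\mu(X)e^{-iX\cdot\zeta}dX$. With $s=T-t$, the function
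\[
v_R(x,t):=(\sigma/R)^{d/2}\int\mu(X)\,e^{\sigma(x-z)^2+iRX_1}\,dX
\]
solves the heat equation for $t<T$. It tends to $0$ locally uniformly in $B$ as $t\to T$, because
\[
\re\,(x-z)^2\le(|x|+r-1)^2-r^2<0.
\]
Integration by parts in $X_1$ gives $v_R(\cdot,0)=O(R^{-n})$ on $B$ for every $n$. If $h_R$ is the boundary value of $v_R$, then $h_R+Zv_R(\cdot,0)\in\mathcal N$ by \eqref{NC}.

Since $\re z_1\le-c<0$ on the support of $\mu$, identity \eqref{phase} and integrations by parts in $X$ give
\[
|h_R|\le C_n(\sigma/R)^{d/2}e^{-c\varrho}(1+|\eta|)^{-n}\qquad\text{for all }n.
\]
Thus $h_R$ decays rapidly in $\xi-R\mathbf e$, uniformly in $R$. Moreover $h_R(R\mathbf e+\zeta)\to g(\zeta)$ locally uniformly. Hence $\|h_R-g^R\|_{p,R}\to0$, and \eqref{QQ}--\eqref{lim} give
\begin{equation}\label{out}
\|\mathcal Qg^R\|_{p,R}\to0.
\end{equation}

\emph{Step 4: frequencies inside the ball.} Let $\mu\in C_0^\infty(\{0<|X|<2\})$ and $f(\zeta):=\int\mu(X)e^{iX\cdot\zeta}dX$. Put
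\[
f_R(\xi):=(\sigma/R)^{d/2+1}\int\mu(X)\,\frac{1-z\cdot\omega}{1-z_1}\,e^{-\sigma(\omega-z)^2-iRX_1}\,dX.
\]
Now $\re z_1\ge c>0$ on the support of $\mu$, and the argument of Step 3 gives $\|f_R-f^R\|_{p',R}\to0$.

We claim that $\langle u,f_R\rangle_R=0$ whenever $u\in L^1(\Sigma)$ and $\mathcal Du=0$. Replace $z$ by $z-\varepsilon\mathbf e$ in the definition of $f_R$. For small $\varepsilon>0$ this point lies in $\E$, so the pairing vanishes by Fubini's theorem. The replacement changes $e^{-2z_1\varrho}$ into
\[
e^{-2(z_1-\varepsilon)\varrho}\,e^{-2\varepsilon\sigma(1-z_1)-\varepsilon^2\sigma}.
\]
As $\re(1-z_1)=r\ge c$, the derivatives in $X$ of the second factor are bounded uniformly in $\varepsilon$ and $\sigma$. The decay estimate is therefore uniform in $\varepsilon$, and the claim follows by dominated convergence.

Taking $u=\mathcal Qg^R-g^R$, we conclude that for every Schwartz function $g$,
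\begin{equation}\label{in}
\langle\mathcal Qg^R,f^R\rangle_R\to\int_{\R^d}gf.
\end{equation}

\emph{Step 5: averaging.} For Schwartz functions $g$ and $f$, let $\mathfrak b(g,f)$ be the limit of $\langle\mathcal Qg^R,f^R\rangle_R$ along a free ultrafilter on the positive integers. Let $\bar{\mathfrak b}(g,f)$ be the value of a translation invariant mean on the bounded function $y\mapsto\mathfrak b(g(\cdot-y),f(\cdot-y))$.

The bilinear form $\bar{\mathfrak b}$ is translation invariant and satisfies $|\bar{\mathfrak b}(g,f)|\le C\|g\|_{L^p}\|f\|_{L^{p'}}$. It is therefore given by an $L^p$ Fourier multiplier. By \eqref{out} and \eqref{in}, this multiplier equals $0$ for $|X|>2$ and $1$ for $0<|X|<2$. The proof of Theorem \ref{nolaw} is complete. \qed

\end{document}
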